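\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mmod}[1]{\,\,\mathrm{mod}\,\,#1}
\newcommand{\av}[2]{\langle #1 \rangle_{#2}}
\DeclareMathOperator{\meas}{meas}

\def\alp{{\alpha}} \def\bet{{\beta}} \def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\def\bE{\mathbb E} \def\bP{\mathbb P} \def\bQ{\mathbb Q}
\def\bR{\mathbb R} \def\bT{\mathbb T} \def\bZ{\mathbb Z}
\def\ba{\mathbf a} \def\bt{\mathbf t} \def\bu{\mathbf u}
\def\bw{\mathbf w} \def\bx{\mathbf x} \def\by{\mathbf y}
\def\fm{\mathfrak m} \def\fM{\mathfrak M}
\def\fJ{\mathfrak J} \def\fS{\mathfrak S}
\def\cA{\mathcal A} \def\cE{\mathcal E} \def\cI{\mathcal I}
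\def\cN{\mathcal N} \def\cP{\mathcal P} \def\cS{\mathcal S}
\def\cT{\mathcal T} \def\cX{\mathcal X}

\begin{document}
\title[Diagonal forms with boundedly many parameters]{The Hasse principle for diagonal forms with boundedly many parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D72, 11E76, 11L15, 11P55}
\keywords{Hardy--Littlewood method, Hasse principle, smooth Weyl sums}

\begin{abstract}
Fix diagonal forms $F_1,\ldots,F_r$ of degree $k$ in disjoint sets of variables of equal size. We prove that $t_1F_1+\ldots+t_rF_r=0$ satisfies the Hasse principle for almost all $\bt \in \bZ^r$ as soon as there are $(1+\delta)k+r$ variables in all, where $r$ depends on $\delta>0$ but not on $k$. For any linear family in general position with as many parameters, $(2+\delta)k+2r$ variables suffice. The main tool is an essentially optimal mean value estimate for smooth Weyl sums, on average over dilations.
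\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

A nonsingular form of degree $k$ in $s \ge 5$ variables is expected to obey the Hasse principle whenever $s>k$; see \cite{PV2004}. Even for diagonal forms the circle method falls well short of this, and it cannot go below $s=2k$ while the minor arcs are estimated in absolute value. Averaging over the coefficients helps. Br\"udern and Dietmann \cite{BD2014} let all $s$ of them vary, and proved the Hasse principle for almost all diagonal forms with $s \ge 3k+2$. Chow \cite{Cho2013} then asked how much can be done when the averaging is cut to a minimum. His theorems on one-parameter families require $s \ge \min(2^k+1, 2k^2-2)$, so there the average brings no saving in the number of variables. We show that a number of parameters independent of $k$ is enough to bring $s$ down to $(1+\delta)k$, for any fixed $\delta>0$ and all large $k$.

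Let $k \ge 3$ and $r \ge 1400$ be integers, and let $h_1,\ldots,h_s$ be nonzero linear forms in $\bt = (t_1,\ldots,t_r)$ with integer coefficients. The equation
\begin{equation} \label{start}
h_1(\bt)x_1^k + \ldots + h_s(\bt)x_s^k = 0
\end{equation}
is \emph{locally soluble} if it has a nontrivial solution over $\bR$ and over every $\bQ_p$. Let $E(T)$ count the $\bt \in \bZ^r \cap [-T,T]^r$ for which \eqref{start} is locally soluble but has no integral solution with
\[ 0 < |x_i| \le T^{\sqrt r/k} \qquad (1 \le i \le s). \]
In particular, every failure of the Hasse principle in this box is counted by $E(T)$.

\begin{thm} \label{blocks}
Let $F_1,\ldots,F_r$ be diagonal forms of degree $k$ with nonzero integer coefficients, each in $m$ variables, and let \eqref{start} be the equation
\[ t_1F_1(\bx_1) + \ldots + t_rF_r(\bx_r) = 0 \]
in $s=rm$ variables. If
\[ s \ge (1+19r^{-1/2})k + r, \]
then $E(T) \ll T^{r-\eta}$ for some $\eta>0$.
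\end{thm}

When $s<k$ the usual probabilistic heuristic predicts that a typical form has no nontrivial rational zero, so the coefficient $1$ should be best possible. Nothing is assumed about zeros of the $F_j$. For instance, $k$ may be even and each $F_j$ may be a sum of $m$ $k$th powers. For families with no block structure we come arbitrarily close to the barrier at $2k$.

\begin{thm} \label{general}
Suppose that any $r$ of the forms $h_1,\ldots,h_s$ are linearly independent. If
\[ s \ge (2+31r^{-1/2})k + 2r, \]
then $E(T) \ll T^{r-\eta}$ for some $\eta>0$.
\end{thm}

Let $\tau_\infty$ be the probability that \eqref{start} has a nontrivial real solution when $\bt$ is uniform in $[-1,1]^r$, and let $\tau_p$ be the probability of a nontrivial $p$-adic solution when $\bt$ is uniform in $\bZ_p^r$.

\begin{cor} \label{density}
In the setting of either theorem, the proportion of $\bt \in \bZ^r \cap [-T,T]^r$ for which \eqref{start} has a nontrivial integral solution tends to $\tau_\infty \prod_p \tau_p$, and this number is positive.
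\end{cor}

These results rest on a mean value estimate. Let $R \ge 7$ be an integer, let $n$ be a positive multiple of $R$, let $U$ be large, and put
\begin{equation} \label{params}
B = U^n, \qquad N = B^k, \qquad T = N^{1/R}, \qquad P = \lfloor U/(2n \log U) \rfloor.
\end{equation}
Choose disjoint sets $\cP_1,\ldots,\cP_n$, each consisting of $P$ primes from $(U,2U]$, and define the normalised smooth Weyl sum
\[ f(\theta) = P^{-n} \sum_{p_1 \in \cP_1} \cdots \sum_{p_n \in \cP_n} e(\theta (p_1 \cdots p_n)^k). \]
Write $\bE_t$ and $\bP_t$ for mean and probability over the integers $1 \le t \le T$. For a function $\psi$ on $\bT = \bR/\bZ$, let
\[ \av{\psi}{m}(\alp) = \big( \bE_t |\psi(t\alp)|^m \big)^{1/m}. \]

\begin{thm} \label{MVT}
Let $s$ and $m$ be real numbers with
\[ s \ge 2k + 5k/R + 54R^2, \qquad 1 \le m \le s/(18R^2). \]
Then
\[ \int_0^1 \av{f}{m}(\alp)^s \d\alp \ll U^{(k+2)s} (NT)^{-1}. \]
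\end{thm}

A neighbourhood of $\alp = 0$ already contributes $\gg (NT)^{-1}$, and $U^{(k+2)s}$ is an arbitrarily small power of $B$ when $n$ is large. For $m \ge 2$ the integral is at least $B^{-s/2}$, so the term $2k$ cannot be reduced. Without the average over $t$, such an estimate would be close to the main conjecture for smooth Weyl sums.

We now describe related work. For a single equation the benchmark is Waring's problem. There the smooth-number methods of Vaughan \cite{Vau1989}, Wooley \cite{Woo1992}, and Br\"udern and Wooley \cite{BW2023} need about $k \log k$ variables. Chow and Dietmann \cite{CD2026} recently proved that $G(k) \ll k$, and for large $k$ the constant has since been brought down to about $6.2$ \cite{Dav2026, DW2026}. Averages over diagonal forms were studied by Breyer \cite{Bre2004} before the work \cite{BD2014}, and Madlener \cite{Mad2010} obtained $O(k)$ variables when the coefficients are polynomials in $s$ independent parameters. The threshold $s = k+1$ has been reached for the family of all forms of degree $k \ge 4$ by Browning, Le Boudec and Sawin \cite{BLS2023}, and for diagonal inequalities with $s$ random real coefficients by Sun, Wang and Zhao \cite{SWZ2026}. Yeon \cite{Yeo2023} and Flores and Yeon \cite{FY2025} treat general forms whose coefficient vectors lie on a hypersurface. In all of these families the number of parameters grows with $k$. Our theorems do not reach $s=k+1$ or $r=1$, and unlike \cite{Cho2013} they give no asymptotic formula for all solutions in a box. We have not optimised the numerical constants.

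The proof of Theorem \ref{MVT} starts from the `factors and fibres' strategy of \cite{CD2026}, itself a descendant of the iteration in \cite{Vau1989}. One removes a factor $u$ from the variable, and bounds the number of large values of $f$ on a fibre of $\alp \mapsto u^k\alp$. In \cite{CD2026} this bound comes from a Weyl-type inequality, and so it applies only to very large values. Our observation is that a random dilate of an \emph{arbitrary} large subset of a fibre exhibits square-root cancellation (Lemma \ref{dilate}). One application of this fails for far too many $t$. We therefore make many applications along the same fibre, to coprime moduli chosen according to the way in which the subset branches. These behave independently in $t$ by the Chinese remainder theorem, and they can be averaged one at a time along the fibre.

The layout is as follows. Theorem \ref{MVT} is proved in \S\ref{LV}. In \S\ref{CM} we apply the circle method. To pass below $2k$ in Theorem \ref{blocks}, we use $R+1$ of the parameters as the digits of a random integer, which the remaining blocks then have to represent. In \S\ref{LD} we bound the singular series and singular integral from below, and deduce Theorems \ref{blocks} and \ref{general} and Corollary \ref{density}.

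As usual $e(z) = e^{2\pi i z}$, and $\| z \|$ is the distance from $z$ to $\bZ$. A statement containing $\eps$ is asserted for every $\eps>0$. Implied constants may depend on $k,r,s,m,R,n,\eps$ and the forms $h_i$, and $U$ is always large in terms of these. The letter $p$ denotes a prime, $|\bt| = \max |t_j|$, and $\bE$ denotes an average over a finite set.

\section{Large values on average}
\label{LV}

We retain the notation \eqref{params}. Theorem \ref{MVT} will follow from the next estimate.

\begin{prop} \label{large}
Let $W \ge U^{k+1}$ and $0<\rho \le 1$, and let $\Sigma(W,\rho)$ be the set of $\alp \in \bT$ such that $\bP_t(|f(t\alp)| \ge 1/W) \ge \rho$. Then, uniformly in $W$ and $\rho$,
\[ \meas \Sigma(W,\rho) \ll (NT)^{-1} W^{2k+5k/R} (W^3/\rho)^{18R^2}. \]
\end{prop}

For $0 \le j \le n$, let $\cX_j$ be the set of the $P^{n-j}$ products $p_{j+1} \cdots p_n$ with $p_i \in \cP_i$, and put $f_j(\theta) = \bE_{x \in \cX_j} e(\theta x^k)$. Then $f_0 = f$, $|f_j| \le 1$, and
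\begin{equation} \label{peel}
f_{j-1}(\theta) = \bE_{p \in \cP_j} f_j(\theta p^k) \qquad (1 \le j \le n).
\end{equation}
The cancellation that we need comes from the following lemma.

\begin{lemma} \label{dilate}
Let $1 \le j \le n$, let $M$ be the $k$th power of a product of at most $n$ distinct primes from $\cP_1 \cup \ldots \cup \cP_j$, and let $\cA$ be a nonempty subset of $\bZ/M\bZ$. Then there is a function $\Phi: \bZ/M\bZ \to (0,1]$ such that
\[ \bE_{a \in \cA} |f_j(\gamma + ta/M)|^2 \le \Phi(t) \qquad (\gamma \in \bR,\ t \in \bZ) \]
and
\[ \bE_{t \mmod M} \Phi(t) \ll U^\eps \big( U^{j-n} + (\#\cA)^{-1/2} \big). \]
\end{lemma}

\begin{proof}
Define
\[ \Phi(t) = \bE_{x,x' \in \cX_j} \big| \bE_{a \in \cA} \, e(ta(x^k-x'^k)/M) \big|. \]
This is positive because of the terms $x=x'$, and the first inequality follows on expanding the square. Suppose that $(x^k-x'^k,M)=d$. By orthogonality, the mean square of the inner average over $t \mmod M$ is the proportion of pairs $a,a' \in \cA$ with $a \equiv a' \mmod M/d$. This is at most $d/\#\cA$. Hence, by Cauchy's inequality,
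\[ \bE_{t \mmod M} \Phi(t) \le \sum_{d | M} \bP_{x,x' \in \cX_j}(x^k \equiv x'^k \mmod d) \min\big(1, (d/\#\cA)^{1/2}\big). \]
The elements of $\cX_j$ are coprime to $M$ and at most $(2U)^{n-j}$. Given $x'$, the congruence confines $x$ to at most $k^n$ classes modulo $d$, so its probability is $O(U^\eps(d^{-1}+U^{j-n}))$. As $M$ has $O(1)$ divisors, the lemma follows.
\end{proof}

Fix $W \ge U^{k+1}$. We next record how a large value of $f$ propagates under \eqref{peel}. Let $L$ be the number of powers of $2$ in $[1,P]$, and call a vector $(\ell_1,\ldots,\ell_n)$ of such powers a \emph{profile}. There are $L^n \ll U^\eps$ profiles. Given one, put
\[ \mu_j = \frac{\ell_j}{L^nP}, \qquad \sigma_j = \frac1W \prod_{i \le j} \frac{P}{L\ell_i}. \]
Let $\cE_n$ be the set of $\theta \in \bT$ with $|f_n(\theta)| \ge \sigma_n$. For $j = n,\ldots,1$, let $\cE_{j-1}$ be the set of $\theta$ such that $|f_{j-1}(\theta)| \ge \sigma_{j-1}$ and such that $\theta p^k \in \cE_j$ for at least $\mu_jP$ primes $p \in \cP_j$.

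\begin{lemma} \label{tree}
If $|f(\theta)| \ge 1/W$, then $\theta \in \cE_0$ for some profile.
\end{lemma}

\begin{proof}
We prove the following by downward induction on $j$. If $\ell_1,\ldots,\ell_j$ are given and $|f_j(\theta)| \ge \sigma_j$, then $\theta \in \cE_j$ for some choice of $\ell_{j+1},\ldots,\ell_n$. This is trivial for $j=n$.

Suppose that $|f_{j-1}(\theta)| \ge \sigma_{j-1}$, and list the numbers $|f_j(\theta p^k)|$, for $p \in \cP_j$, as $z_1 \ge \ldots \ge z_P$. By \eqref{peel} we have $P\sigma_{j-1} \le \sum_\ell \ell z_\ell$, the sum being over powers of $2$ in $[1,P]$. We may therefore choose $\ell_j$ so that $z_{\ell_j} \ge P\sigma_{j-1}/(L\ell_j) = \sigma_j$. The inductive hypothesis now applies to $\theta p^k$ for at least $\ell_j$ primes $p$, and at least $\ell_j/L^n = \mu_jP$ of these lead to the same $\ell_{j+1},\ldots,\ell_n$.
\end{proof}

From now on we consider only profiles for which $\cE_0$ is nonempty. Then $\cE_n$ is nonempty, so $\sigma_n \le 1$, and consequently
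\begin{equation} \label{mass}
\mu_1 \cdots \mu_n \gg U^{-\eps}W^{-1}.
\end{equation}
Call the index $j$ \emph{frozen} if $\mu_jP<2$. At such an index a single prime may dominate \eqref{peel}, a possibility that also has to be dealt with in \cite{Vau1989} and \cite{CD2026}. Let $\phi_j$ be the number of frozen indices not exceeding $j$. Then
\begin{equation} \label{size}
|f_j(\theta)| \ge \sigma_j \gg U^{\phi_j-\eps}W^{-1} \qquad (\theta \in \cE_j).
\end{equation}
Let $J$ be the largest integer in $[0,n]$ such that
\begin{equation} \label{room}
U^{n-j+2\phi_j} \ge W^{2+2/R} \qquad (1 \le j \le J).
\end{equation}
Thus, up to level $J$, the values \eqref{size} are larger than square-root cancellation would allow. We have
\begin{equation} \label{stop}
U^{n-J+2\phi_J} \le UW^{2+2/R},
\end{equation}
by maximality if $J<n$, and by \eqref{size} if $J=n$.

Given $\bu \in \cP_1 \times \ldots \times \cP_n$, put $q_j = (u_1 \cdots u_j)^k$. For $0 \le i \le J$ and $0<\rho \le 1$, define
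\begin{align*}
\cS_i &= \{ \theta \in \bT: \theta q_j/q_i \in \cE_j \text{ for } i \le j \le J \}, \\
\Omega_i(\rho) &= \{ \alp \in \bT: \bP_t(t\alp \in \cS_i) \ge \rho \}.
\end{align*}
These sets depend on the profile and on $\bu$. The point of the next lemma is that the exponent of $W/\rho$ does not involve $k$.

\begin{lemma} \label{fibre}
Each fibre of the map $\alp \mapsto \alp q_J/q_i$ on $\bT$ contains at most
\[ K(\rho) = U^{k\phi_J}(W/\rho)^{7R^2} \]
points of $\Omega_i(\rho)$.
\end{lemma}

\begin{proof}
We may assume that $i<J$. A fibre consists of the points
\[ \alp(\ba) = \bet + \sum_{i<j \le J} a_j/u_j^k, \qquad a_j \in \bZ/u_j^k\bZ, \]
for some $\bet$. Suppose that $K_0 \ge 1$ of them lie in $\Omega_i(\rho)$.

We begin with a standard regularisation. At the cost of a factor $(2U)^{k\phi_J}$, pass to a set of vectors $\ba$ on which $a_j$ is constant for each frozen $j$. Then treat $j = i+1,\ldots,J$ in turn, as follows. Sort the tails $(a_{j+1},\ldots,a_J)$ that occur into dyadic classes, according to their number of extensions $(a_j,\ldots,a_J)$. Keep the class that accounts for the most vectors, and discard at most half of the extensions of each tail so that they all have the same number. We arrive at a nonempty set $\cA$ of vectors $\ba$ with $\alp(\ba) \in \Omega_i(\rho)$, in which every tail $(a_{j+1},\ldots,a_J)$ has exactly $b_j$ extensions $(a_j,\ldots,a_J)$, and
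\begin{equation} \label{regular}
\#\cA = \prod_{i<j \le J} b_j \gg K_0 U^{-k\phi_J-\eps}.
\end{equation}
Note that $b_j \le (2U)^k \le W$.

Split $(i,J]$ into at most $R$ intervals, each containing at most $n/R$ integers. On one of these the product of the $b_j$ is at least $(\#\cA)^{1/R}$. Moving through that interval from left to right, cut off as many consecutive subintervals $I$ as possible, each minimal subject to $\prod_{l \in I} b_l \ge W^5$. Call them \emph{windows}, and let $z$ be their number. The product over a window is less than $W^6$, and so is the product over what remains. Hence
\begin{equation} \label{count}
\#\cA \le W^{6R(z+1)}.
\end{equation}
For a window $I$, let $M_I$ be the product of the $u_l^k$ over the unfrozen $l \in I$. The $M_I$ are pairwise coprime, and
\begin{equation} \label{short}
\prod_I M_I \le (2U)^{kn/R} \ll T.
\end{equation}

We now attach an exponential sum to each window. Write $I = (j_I, j'_I]$, choose primes $v_l \in \cP_l$ for $l \in I$, and put
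\[ c_I = \frac{q_{j_I}}{q_i} \prod_{l \in I} v_l^k. \]
Call the choice \emph{admissible} if $v_l \ne u_l$ for every unfrozen $l$; in that case $(c_I,M_I)=1$. Suppose that $\theta \in \cS_i$. Then $\theta q_{j_I}/q_i \in \cE_{j_I}$, and we may choose the $v_l$ one at a time so as to remain in the sets $\cE_l$. There are at least $\mu_lP/2$ admissible options at each step, because $\mu_lP \ge 2$ when $l$ is unfrozen. By \eqref{mass}, a proportion $\gg U^{-\eps}/W$ of all choices of the $v_l$ are admissible and have $c_I\theta \in \cE_{j'_I}$ for every window. We apply this with $\theta = t\alp(\ba)$, which lies in $\cS_i$ for a proportion at least $\rho$ of the pairs $(t,\ba)$ with $1 \le t \le T$ and $\ba \in \cA$. By averaging, we can fix one admissible choice for which
\[ \bP_{t,\ba} \big( c_I t\alp(\ba) \in \cE_{j'_I} \text{ for every } I \big) \gg U^{-\eps}\rho/W. \]
Put $g_I(t,\ba) = |f_{j'_I}(c_It\alp(\ba))|$ and $\Theta = \prod_I (U^{\phi_{j'_I}}/W)$. Then \eqref{size} gives
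\begin{equation} \label{lower}
\bE_{t,\ba} \prod_I g_I(t,\ba) \gg U^{-\eps} \Theta \rho/W.
\end{equation}

Next we bound the same average from above. Since $q_{j_I}/q_i$ divides $c_I$, the function $g_I$ does not depend on the $a_l$ with $l \le j_I$. Condition on the tail $(a_l)_{l>j'_I}$. Then
\[ c_It\alp(\ba) \equiv \gamma + ta/M_I \mmod 1, \qquad a = c_I \sum_{l \in I \text{ unfrozen}} a_lM_I/u_l^k, \]
where $\gamma$ depends only on $t$ and the tail. By the regularity of $\cA$, and since $(c_I,M_I)=1$, the class of $a$ is uniformly distributed on a set of $\prod_{l \in I} b_l \ge W^5$ classes modulo $M_I$. This set depends on the tail, but not on $t$. Let $\Phi_I(t,\ba)$ be the function that Lemma \ref{dilate} attaches to it, with $j=j'_I$. It depends on $\ba$ only through the tail.

Fix $t$. Given $(a_l)_{l>j'_I}$, the conditional mean of $g_I^2/\Phi_I$ is at most $1$, and the corresponding quotients for the windows to the right of $I$ are constant. Averaging out the windows from left to right, we obtain
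\begin{equation} \label{along}
\bE_{\ba} \prod_I g_I(t,\ba)^2/\Phi_I(t,\ba) \le 1.
\end{equation}
Now fix $\ba$ instead. The function $\Phi_I$ has period $M_I$ in $t$. By \eqref{short}, the Chinese remainder theorem, Lemma \ref{dilate} and \eqref{room},
\begin{equation} \label{across}
\bE_t \prod_I \Phi_I(t,\ba) \ll U^\eps \prod_I \big( U^{j'_I-n} + W^{-5/2} \big) \ll U^\eps \Theta^2 W^{-2z/R}.
\end{equation}
Cauchy's inequality, with \eqref{along} and \eqref{across}, shows that the left hand side of \eqref{lower} is $O(U^\eps \Theta W^{-z/R})$. Therefore $W^{z/R} \ll U^\eps W/\rho$. Substituting this into \eqref{count} and recalling \eqref{regular}, we find that
\[ K_0 \ll U^{k\phi_J+\eps} (W/\rho)^{6R^2+6R}. \]
As $R \ge 7$ and $W/\rho \ge U$, it follows that $K_0 \le K(\rho)$.
\end{proof}

The factor $T^{-1}$ in Proposition \ref{large} comes from a variance estimate.

\begin{lemma} \label{variance}
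If $\meas \cS_i \le \rho/2$, then $\meas \Omega_i(\rho) \ll U^\eps \rho^{-2} T^{-1}$.
\end{lemma}

\begin{proof}
The set $\cS_i$ is a Boolean combination of the $O(B)$ sets
\[ \{ \theta: |f_l(\theta (p_{i+1} \cdots p_l)^k)|^2 \ge \sigma_l^2 \} \qquad (i \le l \le n,\ p_j \in \cP_j), \]
each defined by a trigonometric polynomial of degree $O(N)$. It therefore has $O(N^2)$ boundary points, and the $\nu$th Fourier coefficient of its indicator function is $O(N^2/|\nu|)$. Write this function as $\meas \cS_i + \psi + \psi'$, where $\psi$ collects the frequencies $0<|\nu| \le N^5$. Then $\|\psi\|_2 \le 1$ and $\|\psi'\|_2^2 \ll 1/N$. Parseval's identity, Cauchy's inequality and the divisor bound give
\[ \int_0^1 |\bE_t \psi(t\alp)|^2 \d\alp \ll T^{-2} \sum_{0<|\nu| \le TN^5} \Big| \sum_{t \le T,\, t | \nu} \widehat\psi(\nu/t) \Big|^2 \ll U^\eps T^{-1}. \]
The $L^2$ norm of $\bE_t \psi'(t\alp)$ is at most $\|\psi'\|_2$. Hence
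\[ \int_0^1 \big( \bP_t(t\alp \in \cS_i) - \meas \cS_i \big)^2 \d\alp \ll U^\eps T^{-1}, \]
and the integrand is at least $\rho^2/4$ on $\Omega_i(\rho)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
Write $\Sigma = \Sigma(W,\rho)$ and $\rho_1 = \rho/W^2$. We may assume that $\Sigma$ has positive measure. If $|f(\theta)| \ge 1/W$ then, by Lemma \ref{tree} and \eqref{mass}, there is a profile such that $\theta \in \cS_0$ for a proportion $\gg U^{-\eps}/W$ of all $\bu$. We may therefore fix a profile and a vector $\bu$ for which
\[ \int_\Sigma \bP_t(t\alp \in \cS_0) \d\alp \ge 2\rho_1 \meas \Sigma. \]
It follows that
\begin{equation} \label{first}
\meas \Sigma \le \rho_1^{-1} \meas \Omega_0(\rho_1).
\end{equation}

Put $K = K(\rho_1/4)$, and let $0 \le i \le J$. If multiplication by $q$ maps a set $\Omega \subseteq \bT$ into $\Omega'$, and is at most $K$-to-one on $\Omega$, then $\meas \Omega \le Kq^{-1} \meas \Omega'$. Lemma \ref{fibre} thus shows that $\meas \Omega_i(\rho_1/4) \le Kq_i/q_J$, whence
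\begin{equation} \label{second}
\meas \cS_i = \int_0^1 \bP_t(t\alp \in \cS_i) \d\alp \le \rho_1/4 + Kq_i/q_J.
\end{equation}
Moreover, multiplication by $q_i$ maps $\Omega_0(\rho_1)$ into $\Omega_i(\rho_1)$, and its fibres lie inside those of multiplication by $q_J$. So Lemma \ref{fibre} also gives
\begin{equation} \label{third}
\meas \Omega_0(\rho_1) \le Kq_i^{-1} \meas \Omega_i(\rho_1).
\end{equation}
Since $q_J \ge U^{kJ}$, the inequality \eqref{stop} implies that
\begin{equation} \label{Xi}
\rho_1^{-4}W^2K^2N/q_J \ll \Xi, \qquad \text{where} \quad \Xi = W^{2k+2k/R}(W^3/\rho)^{15R^2}.
\end{equation}

Suppose first that $q_J \ge 4K/\rho_1$, and let $i$ be maximal such that $q_J/q_i \ge 4K/\rho_1$. Then $i<J$ and $q_J/q_i \le 4WK/\rho_1$. By \eqref{second} we may apply Lemma \ref{variance} to $\Omega_i(\rho_1)$. Combining the outcome with \eqref{first}, \eqref{third} and \eqref{Xi}, we get
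\[ \meas \Sigma \ll U^\eps \rho_1^{-4} WK^2/(q_JT) \ll \Xi/(NT). \]
If instead $q_J<4K/\rho_1$, then \eqref{Xi} gives $\Xi \gg N$, so that $\Xi^{1+1/R} \gg NT$. In both cases $\meas \Sigma \ll \Xi^{1+1/R}/(NT)$, and this suffices because $R \ge 7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MVT}]
Since $\av{f}{m}$ increases with $m$, we may take $m = s/(18R^2)$. Put $\pi_W(\alp) = \bP_t(|f(t\alp)| \ge 1/W)$. A dyadic dissection of the values of $|f|$ gives
\[ \av{f}{m}(\alp)^s \ll (NT)^{-1} + U^\eps \sum_W W^{-s} \pi_W(\alp)^{18R^2}, \]
where $W$ runs over the powers of $2$ in $[1,2NT]$. The nonzero values of $\pi_W$ lie in $[1/T,1]$. We dissect these dyadically too, and apply Proposition \ref{large} with $WU^{k+1}$ in place of $W$. As $s \ge 2k+5k/R+54R^2$, this yields
\[ \int_0^1 \pi_W(\alp)^{18R^2} \d\alp \ll U^\eps (WU^{k+1})^s (NT)^{-1}. \]
Summing over $W$ proves the theorem.
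\end{proof}

\section{The circle method}
\label{CM}

We treat Theorems \ref{blocks} and \ref{general} together, and call their settings the \emph{block case} and the \emph{general case}. Put $R = \lfloor (r/28)^{1/2} \rfloor$, so that
\[ R \ge 7, \qquad r \ge 28R^2, \qquad 1/R \le 6.05\, r^{-1/2}. \]

In the block case, let $s_1 = (r-R-1)m$, and number the variables so that $x_1,\ldots,x_{s_1}$ make up the first $r-R-1$ blocks. We have $s \ge (1+3/R)k + 28R^2$ and $s_1 \ge s(1-1/(24R))$. Hence
\begin{equation} \label{BlockRange}
2s_1-1 \ge 2k+5k/R+54R^2, \qquad 2m \le (2s_1-1)/(18R^2).
\end{equation}
In the general case, let $s_1=s$ and $m = \lceil s/r \rceil$. Since $s-1 \ge 2r$, we have $m \le 3(s-1)/(2r)$. Hence
\begin{equation} \label{GeneralRange}
s_1-1 \ge 2k+5k/R+54R^2, \qquad m \le (s_1-1)/(18R^2).
\end{equation}
In both cases $m \ge 2$ and $s_1 \ge \max(3m,k+4)$, and $h_1,\ldots,h_{s_1}$ can be partitioned into $m$ linearly independent sets.

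Fix $\lambda \ge 2$ such that $|h_i(\bt)| \le \lambda|\bt|$ for all $i$ and $\bt$. Let $T$ be large, and let $\cT$ be the set of $\bt \in \bZ^r$ with $|\bt| \le T/\lambda$ for which no $h_i(\bt)$ vanishes. The second condition removes only $O(T^{r-1})$ vectors, and we shall bound $E(T/\lambda)$. Write $\bE_\bt$ for the mean over $\cT$, and let $\psi: \bZ \to [0,\infty)$ be even. If the forms $h_i$ with $i \in \cI$ are linearly independent, then they take any given values at $O(T^{r-\#\cI})$ points of $\cT$, so
\begin{equation} \label{indep}
\bE_\bt \prod_{i \in \cI} \psi(h_i(\bt)) \ll (\bE_t \psi(t))^{\#\cI}.
\end{equation}
Applying H\"older's inequality to our partition, we deduce that
\begin{equation} \label{holder}
\bE_\bt \prod_{i \le s_1} \psi(h_i(\bt)) \ll (\bE_t \psi(t)^m)^{s_1/m}.
\end{equation}

Let $n$ be a multiple of $R$, to be chosen large in terms of $k$, $r$ and $s$. Define $U$, $B$, $N$ and $P$ by \eqref{params}, and put
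\[ Y = U^{1/(2k)}, \qquad X = 2^nYB, \qquad Z = Y^kNT, \qquad Q = Y^{1/6}, \qquad Q_1 = B^{1/R}. \]
We seek solutions of the shape $x_i = w_iy_i$, with the factors chosen independently at random. Each $y_i$ is uniform on the integers with $0<|y_i| \le Y$, and for $i \le s_1$ the factor $w_i$ is uniform on $\cX_0$. In the block case there remain $R+1$ blocks, which we denote by $t_j^*F_j^*$ for $0 \le j \le R$. Fix distinct primes $p_*,p_\dagger \in (U,2U]$, and for every variable of $F_j^*$ take $w_i$ to be
\[ w_j^* = p_*^{jn/R} p_\dagger^{(R-j)n/R}. \]
For all $i$, then, $w_i$ lies in $[B,2^nB]$ and has no prime factor up to $U$. Also
\begin{equation} \label{height}
0 < |x_i| \le X \le (T/\lambda)^{\sqrt r/k}.
\end{equation}

For $i \le s_1$, the variable $x_i$ is uniform on a set $\cX$ with $\#\cX \gg XU^{-\eps}$. Put
\[ g(\theta) = \bE_{x \in \cX}\, e(\theta x^k) = \bE_{0<|y| \le Y} f(\theta y^k). \]
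By Minkowski's inequality, Theorem \ref{MVT} holds with $g$ in place of $f$. In the general case put $G_\bt(\alp)=1$. In the block case, let $\by = (\by_0,\ldots,\by_R)$ collect the $y_i$ in the last $R+1$ blocks, and let $\iota(\by)$ be $1$ if no $F_j^*(\by_j)$ vanishes and $0$ otherwise. Put
\[ \nu(\bt,\by) = \sum_{j=0}^R t_j^* (w_j^*)^k F_j^*(\by_j), \qquad G_\bt(\alp) = \bE_\by\, \iota(\by) e(\alp \nu(\bt,\by)). \]
For measurable $\mathfrak B \subseteq \bT$, define
\[ \cN(\bt;\mathfrak B) = \int_{\mathfrak B} G_\bt(\alp) \prod_{i \le s_1} g(h_i(\bt)\alp) \d\alp, \qquad \cN(\bt) = \cN(\bt;\bT). \]
By orthogonality, if $\cN(\bt)>0$ then \eqref{start} has a solution satisfying \eqref{height}.

For $1 \le V \le Q_1$, let $\fM(V)$ be the union of the disjoint arcs $|\alp-a/q| \le V/Z$ in $\bT$ with $1 \le a \le q \le V$ and $(a,q)=1$. Let $\fm = \bT \setminus \fM(Q_1)$. We shall twice use the inequality
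\begin{equation} \label{fejer}
\bE_t \Big| \sum_{x \in \cX'} e(t\alp x^k) \Big|^2 \ll \#\{ x,x' \in \cX': \|\alp(x^k-x'^k)\| \le 1/T \},
\end{equation}
valid for any $\cX' \subseteq \cX$. To prove it, insert the weight $\big(\frac{\sin(\pi t/2T)}{\pi t/2T}\big)^2$, extend the sum to all $t \in \bZ$, and apply Poisson summation.

\begin{lemma} \label{weyl}
There exists $c>0$, depending only on $k$ and $R$, such that $\bE_t|g(t\alp)|^2 \le B^{-c}$ for all $\alp \in \fm$.
\end{lemma}

\begin{proof}
Let $c$ be small, put $V = B^{2c}$, and suppose that $\bE_t|g(t\alp)|^2 > B^{-c}$. By \eqref{fejer}, some arc of length $2/T$ contains $\alp x^k$ for at least $X/V$ integers $1 \le x \le X$. The Erd\H os--Tur\'an inequality \cite[Chapter 1]{Mon1994} supplies a positive integer $\ell \ll V$ with $|\sum_{x \le X} e(\ell\alp x^k)| \gg X/V^2$. By Dirichlet's theorem and Weyl's inequality \cite[Lemmas 2.1 and 2.4]{Vau1997}, we then have $\alp = a/q+\bet$ with $q \le V^C$ and $|\bet| \le V^CX^{-k}$, where $C$ depends only on $k$.

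Assume that $\bet \ne 0$. For $x$ in a given class modulo $q$, the number $\bet x^k$ is confined to $O(V^C)$ real intervals of length $2/T$. Each of these accounts for $O(1+(T|\bet|)^{-1/k})$ values of $x$. Hence
\[ X/V \ll V^{2C}(1+(T|\bet|)^{-1/k}). \]
For small $c$ this forces $\bet \ll V^{(2C+1)k}/Z$, which of course also holds if $\bet=0$. So $\alp \in \fM(Q_1)$ if $c$ is small enough.
\end{proof}

\begin{lemma} \label{minor}
If $n$ is sufficiently large, then $\bE_\bt |\cN(\bt;\fm)| \ll (QZ)^{-1}$.
\end{lemma}

\begin{proof}
Choose $n$ so that $nc/(2m) \ge 2(k+2)s+2$. Since $QZ \le UNT$, it suffices to obtain the bound $O((UNT)^{-1})$. In the general case, \eqref{holder}, Lemma \ref{weyl} and Theorem \ref{MVT}, which applies by \eqref{GeneralRange}, give
\[ \bE_\bt |\cN(\bt;\fm)| \ll B^{-c/m} \int_0^1 \av{g}{m}(\alp)^{s_1-1} \d\alp \ll (UNT)^{-1}. \]

In the block case we have $\cN(\bt;\fm) = \bE_\by\, \iota(\by) \Psi(\nu(\bt,\by))$, where
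\[ \Psi(\nu) = \int_\fm e(\alp\nu) \prod_{i \le s_1} g(h_i(\bt)\alp) \d\alp \]
does not depend on $t_0^*,\ldots,t_R^*$. Fix $\by$ with $\iota(\by)=1$. We claim that $\nu(\bt,\by)$ determines $t_0^*,\ldots,t_R^*$. Otherwise there are integers $d_j$, not all zero, with $|d_j| \le T$ and $\sum_j d_j(w_j^*)^kF_j^*(\by_j)=0$. Take the least $j$ with $d_j \ne 0$. As $0<|F_j^*(\by_j)|<U$, the integer $d_j$ must be divisible by $p_*^{kn/R}$. This exceeds $T$, which proves the claim.

Recall that $T^{R+1} = NT$. Cauchy's inequality, the claim, Parseval's identity and \eqref{holder} now yield
\[ \bE_\bt |\cN(\bt;\fm)|^2 \ll (NT)^{-1} \bE_\bt \sum_{\nu \in \bZ} |\Psi(\nu)|^2 \ll (NT)^{-1} \int_\fm \av{g}{2m}(\alp)^{2s_1} \d\alp. \]
By Lemma \ref{weyl} and Theorem \ref{MVT}, which applies by \eqref{BlockRange}, this is
\[ \ll B^{-c/(2m)} U^{2(k+2)s} (NT)^{-2} \le (UNT)^{-2}. \qedhere \]
\end{proof}

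We now fix $n$, and prune the major arcs. Let $\kappa(d)$ be the least positive integer whose $k$th power is divisible by $d$. Then $d \le \kappa(d)^k$, and each value $\kappa$ is taken $O(\kappa^\eps)$ times.

\begin{lemma} \label{prune}
We have $\bE_\bt |\cN(\bt; \fM(Q_1) \setminus \fM(Q))| \ll Q^{\eps-1/k}Z^{-1}$.
\end{lemma}

\begin{proof}
Let $\alp = a/q+\bet$ lie on an arc of $\fM(Q_1)$, and put $\Lambda = 1+Z|\bet|$. We first show that
\begin{equation} \label{pointwise}
\av{g}{m}(\alp) \ll U^\eps \Lambda^{-1/\max(m,k)} \sum_{dd'=q} \kappa(d)^{-1} (d')^{-1/m}.
\end{equation}
Let $\xi_0$ be the largest of $1, \frac12, \frac14, \ldots$ not exceeding $\Lambda^{-1/k}$. Partition $\cX$ into $O(U^\eps)$ cells according to $d = (x^k,q)$ and the size of $x$. For the latter we use the ranges $\xi X/2<|x| \le \xi X$ with $\xi \in \{1,\frac12,\ldots\}$ and $\xi>\xi_0$, together with the range $|x| \le \xi X$ with $\xi=\xi_0$. The elements of a cell are nonzero multiples of $\kappa(d)$, so there are $O(\xi X/\kappa(d))$ of them.

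Let $x$ and $x'$ lie in one cell, with $\|\alp(x^k-x'^k)\| \le 1/T$. Since $T = Q_1^k$, we have $\bet(x^k-x'^k) \ll Q_1/T = o(1/q)$. Therefore $q$ divides $x^k-x'^k$, and $|\bet(x^k-x'^k)| \le 1/T$, so that $x^k-x'^k \ll X^k/\Lambda$. Given $x'$, this confines $|x|$ to an interval of length $O(X\xi^{1-k}/\Lambda)$, and $X\xi^{1-k}/\Lambda \ge q$. It also confines $x$ to $O(q^\eps d/\kappa(d))$ classes modulo $q$. Indeed, let $p^l \| q$ and $p^b \| d$. If $b=l$, there are $p^b/\kappa(p^b)$ classes modulo $p^l$. If $b<l$, then $k|b$, and $x/p^{b/k}$ is a unit lying in one of at most $2k$ classes modulo $p^{l-b}$.

Write $d'=q/d$, and let $\tilde g$ be the contribution of the cell to $g$. By \eqref{fejer},
\[ \tilde g(\theta) \ll U^\eps \xi/\kappa(d), \qquad \bE_t|\tilde g(t\alp)|^2 \ll U^\eps (\xi/\kappa(d))^2 (d'\xi^k\Lambda)^{-1}. \]
Hence $\av{\tilde g}{m}(\alp) \ll U^\eps \kappa(d)^{-1} \xi^{1-k/m} (d'\Lambda)^{-1/m}$. The right hand side is greatest at $\xi=1$ or $\xi=\xi_0$, and Minkowski's inequality gives \eqref{pointwise}.

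Outside $\fM(Q)$ we have $q\Lambda>Q$. Since $s_1 \ge \max(3m,k+3)$, it follows from \eqref{holder} and \eqref{pointwise} that the mean in the lemma is
\[ \ll U^\eps Q^{-1/k} Z^{-1} \sum_{d,d'} \frac{(dd')^{1+1/k}}{\kappa(d)^{k+3}(d')^3} \int_1^\infty \Lambda^{-1-2/k} \d\Lambda. \]
The sum and the integral converge, and $U$ is a fixed power of $Q$.
\end{proof}

It remains to evaluate the contribution of $\fM(Q)$. Put
\[ S(q,a) = \sum_{x=1}^q e(ax^k/q), \qquad v(\bet) = \frac12 \int_{-1}^1 e(\bet \zeta^k) \d\zeta, \qquad c_i = \frac{h_i(\bt)w_i^k}{NT}. \]
Define
\begin{align*}
\fS(\bt,q) &= \sum_{\substack{a=1 \\ (a,q)=1}}^q \prod_{i=1}^s q^{-1}S(q,ah_i(\bt)), \qquad \fS_Q(\bt) = \sum_{q \le Q} \fS(\bt,q), \\
\fJ_Q(\bt) &= \bE_\bw \int_{-Q}^Q v(c_1\bet) \cdots v(c_s\bet) \d\bet.
\end{align*}
These numbers are real. Let $\alp = a/q+\bet/Z$ with $q \le Q$ and $|\bet| \le Q$. We have $c_i \ll 1$ and $(w_i,q)=1$. Splitting $y_i$ into classes modulo $q$, and comparing each sum with an integral, we obtain
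\[ \bE_{y_i}\, e(\alp h_i(\bt) w_i^k y_i^k) = q^{-1}S(q,ah_i(\bt)) v(c_i\bet) + O(Q^2/Y). \]
In the block case, deleting $\iota(\by)$ alters $G_\bt(\alp)$ by $O(1/Y)$. As $\fM(Q)$ has measure $O(Q^3/Z)$, we conclude that
\[ Z\cN(\bt;\fM(Q)) = \fS_Q(\bt)\fJ_Q(\bt) + O(1/Q). \]
Together with Lemmas \ref{minor} and \ref{prune}, this gives
\begin{equation} \label{main}
\bE_\bt \big| Z\cN(\bt) - \fS_Q(\bt)\fJ_Q(\bt) \big| \ll Q^{\eps-1/k}.
\end{equation}

\section{Local densities}
\label{LD}

The arguments of this section follow familiar lines; compare \cite{BD2014} and \cite[Chapters 5 and 8]{Dav2005}. First we complete the singular series.

\begin{lemma} \label{tail}
We have $\bE_\bt \sum_{q>Q} |\fS(\bt,q)| \ll Q^{\eps-1/k}$.
\end{lemma}

\begin{proof}
Let $\omega(d)$ be the maximum of $|S(d,a)|/d$ over $a$ coprime to $d$. By \cite[Theorem 4.2 and Lemmas 4.3--4.5]{Vau1997},
\[ \omega(d) \ll \min(d^{-1/k}, \kappa(d)^{\eps-1/2}). \]
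As $s_1 \ge k+4$, we get $\omega(d)^{s_1} \ll d^{-1-1/k}\kappa(d)^{\eps-3/2}$. For $(a,q)=1$, sorting $t$ according to $d'=(t,q)$ shows that
\[ \bE_t |q^{-1}S(q,at)|^m \le \sum_{dd'=q} \omega(d)^m/d'. \]
Now \eqref{holder} and the inequality $s_1 \ge 3m$ give
\[ \bE_\bt |\fS(\bt,q)| \ll q^{1+\eps} \sum_{dd'=q} \omega(d)^{s_1}(d')^{-3} \ll q^{\eps-1/k} \sum_{dd'=q} \kappa(d)^{\eps-3/2}(d')^{1/k-2}. \]
The last summand has a convergent sum over all $d$ and $d'$.
\end{proof}

In particular, $\fS(\bt) = \sum_q \fS(\bt,q)$ converges absolutely for each $\bt \in \cT$. Hence $\fS(\bt) = \prod_p \chi_p$, where $\chi_p$ is the limit, as $l \to \infty$, of $p^{l(1-s)}$ times the number of solutions to \eqref{start} modulo $p^l$.

Put $H = Q^{1/(12ks^2)}$, and fix six linearly independent forms among the $h_i$. Call $\bt \in \cT$ \emph{typical} if the following conditions hold.
\begin{enumerate}
\item[(i)] We have $|h_i(\bt)| \ge T/H$ for all $i$.
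\item[(ii)] No $h_i(\bt)$ has a powerful divisor exceeding $H$.
\item[(iii)] The values at $\bt$ of any two of the six forms have greatest common divisor at most $H$.
\end{enumerate}
The reciprocals of the powerful numbers exceeding $H$ sum to $O(H^{-1/2})$. So, by \eqref{indep}, all but a proportion $O(H^{-1/2})$ of the elements of $\cT$ are typical.

\begin{lemma} \label{positive}
If $\bt$ is typical and \eqref{start} is locally soluble, then $\fS(\bt) \gg H^{-3s^2}$ and $\fJ_Q(\bt) \gg H^{-s}$.
\end{lemma}

\begin{proof}
Let $p_0$ be large in terms of $k$. Let $D$ be the product of the primes that are at most $p_0$ or divide two of the six values in (iii), so that $D \ll H^{15}$.

If $p \nmid D$, then five of the coefficients $h_i(\bt)$ are coprime to $p$. For $p \nmid a$ we have $|S(p,a)| \le k\sqrt p$. Thus, whatever the values of the other variables, there are $p^4+O(p^{5/2})$ nonzero choices modulo $p$ of the five corresponding variables that solve \eqref{start} modulo $p$. These solutions are nonsingular, so Hensel's lemma gives $\chi_p \ge 1-O(p^{-3/2})$. Therefore $\prod_{p \nmid D} \chi_p \gg 1$.

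If $p|D$, take a solution in $\bZ_p^s$ with some $x_i$ a unit, and let $p^{\gamma_p} \| kh_i(\bt)$. By Hensel's lemma, we can still solve for $x_i$ after moving the other variables within their classes modulo $p^{2\gamma_p+1}$. Hence $\chi_p \ge p^{-(2\gamma_p+1)(s-1)}$. By (ii),
\[ \prod_{p|D} p^{2\gamma_p+1} \ll D^3H^{2s} \ll H^{2s+45}. \]
This proves the first assertion, as $s>45$.

For the second, fix $\bw$. By (i) we have $1/H \le |c_i| \ll 1$. The bound $v(\bet) \ll |\bet|^{-1/k}$ shows that extending the integral in $\fJ_Q(\bt)$ to $\bR$ introduces an error $O(H^{s/k}Q^{1-s/k})$, which is $o(H^{-s})$. By Fourier inversion, the extended integral is the value at $0$ of the continuous density of $c_1\zeta_1^k+\ldots+c_s\zeta_s^k$, where the $\zeta_i$ are independent and uniform on $[-1,1]$. Real solubility means that $k$ is odd or that the $c_i$ do not all have the same sign. We may therefore choose intervals $I_i$, each equal to $(0,1/H)$ or $(-1/H,0)$ and not all the same, such that $c_i\zeta_i^k$ has density $\gg 1$ on $I_i$. The convolution of their indicator functions is continuous, and its value at $0$ is $\gg H^{1-s}$. Averaging over $\bw$ completes the proof.
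\end{proof}

\begin{proof}[Proof of Theorems \ref{blocks} and \ref{general}]
By \eqref{main}, Lemma \ref{tail} and Markov's inequality, all but a proportion $O(H^{-1/2})$ of the $\bt \in \cT$ are typical and satisfy
\[ |Z\cN(\bt) - \fS_Q(\bt)\fJ_Q(\bt)| \le Q^{-1/(2k)}, \qquad |\fS(\bt)-\fS_Q(\bt)| \le Q^{-1/(2k)}. \]
Take such a $\bt$, and suppose that \eqref{start} is locally soluble. Lemma \ref{positive} gives $\fS_Q(\bt) \gg Q^{-1/(4k)}$ and $\fJ_Q(\bt) \gg Q^{-1/(12k)}$, so $Z\cN(\bt) \gg Q^{-1/(3k)}$. Thus \eqref{start} has a solution satisfying \eqref{height}. We conclude that
\[ E(T/\lambda) \ll T^rH^{-1/2} + T^{r-1}, \]
and $H$ is a fixed positive power of $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{density}]
By the two theorems, it suffices to find the proportion of locally soluble equations. Solubility over a given completion of $\bQ$ depends only on the classes of the $h_i(\bt)$ modulo $k$th powers. It is therefore locally constant away from the hyperplanes $h_i=0$, which have measure zero. So, for fixed $p_1$, the proportion of equations that are soluble over $\bR$ and over $\bQ_p$ for all $p \le p_1$ tends to $\tau_\infty \prod_{p \le p_1} \tau_p$.

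If $p>p_0$ and there is no nontrivial $p$-adic solution, then the proof of Lemma \ref{positive} shows that $p$ divides two of the six values in (iii). By \eqref{indep}, this happens for a proportion $O(p^{-2})$ of $\cT$, uniformly in $T$. Hence $\tau_p = 1-O(p^{-2})$, and we obtain the stated limit by letting $p_1 \to \infty$.

Finally, take linearly independent forms $h_i$ and $h_j$. In either setting $h_i+h_j$ is not proportional to any $h_l$, so it vanishes at some $\bt \in \bZ^r$ where no $h_l$ does. For this $\bt$ the equation \eqref{start} has a solution with $x_i=x_j=1$ and all other variables zero. By local constancy and homogeneity, $\tau_\infty$ and all of the $\tau_p$ are positive, and hence so is their product.
\end{proof}

\begin{thebibliography}{50}

\bibitem{Bre2004}
T. Breyer, \emph{\"Uber Hasseprinzipien von Diagonalformen}, Ph.D. Thesis, Universit\"at Stuttgart, 2004.

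\bibitem{BLS2023}
T. D. Browning, P. Le Boudec and W. Sawin, \emph{The Hasse principle for random Fano hypersurfaces}, Ann. of Math. (2) \textbf{197} (2023), 1115--1203.

\bibitem{BD2014}
J. Br\"udern and R. Dietmann, \emph{Random Diophantine equations, I}, Adv. Math. \textbf{256} (2014), 18--45.

\bibitem{BW2023}
J. Br\"udern and T. D. Wooley, \emph{On Waring's problem for larger powers}, J. Reine Angew. Math. \textbf{805} (2023), 115--142.

\bibitem{Cho2013}
S. Chow, \emph{Averaging on thin sets of diagonal forms}, arXiv:1309.1447.

\bibitem{CD2026}
S. Chow and R. Dietmann, \emph{A linear bound in Waring's problem}, arXiv:2611.29821.

\bibitem{Dav2005}
H. Davenport, \emph{Analytic methods for Diophantine equations and Diophantine inequalities}, 2nd edition, Cambridge University Press, Cambridge, 2005.

\bibitem{Dav2026}
M. Davidson, \emph{Linear bounds and restricted moments in Waring's problem}, arXiv:2611.38306.

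\bibitem{DW2026}
M. Davidson and T. D. Wooley, \emph{Efficient differencing and linear bounds in the Waring--Siegel problem}, arXiv:2611.38310, version of 9 December 2026.

\bibitem{FY2025}
D. Flores and K. Yeon, \emph{The Hasse principle for random homogeneous polynomials in thin sets}, arXiv:2506.01291.

\bibitem{Mad2010}
A. Madlener, \emph{Diagonale Formen mit polynomialen Koeffizienten und Summen bin\"arer Formen}, Ph.D. Thesis, Universit\"at Stuttgart, 2010.

\bibitem{Mon1994}
H. L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS Regional Conference Series in Mathematics \textbf{84}, American Mathematical Society, Providence, RI, 1994.

\bibitem{PV2004}
B. Poonen and J. F. Voloch, \emph{Random Diophantine equations}, Arithmetic of higher-dimensional algebraic varieties, Progr. Math. \textbf{226} (2004), 175--184.

\bibitem{SWZ2026}
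Y.-C. Sun, X. Wang and L. Zhao, \emph{Random Diophantine inequalities in few variables}, arXiv:2611.14865.

\bibitem{Vau1989}
R. C. Vaughan, \emph{A new iterative method in Waring's problem}, Acta Math. \textbf{162} (1989), 1--71.

\bibitem{Vau1997}
R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd edition, Cambridge University Press, Cambridge, 1997.

\bibitem{Woo1992}
T. D. Wooley, \emph{Large improvements in Waring's problem}, Ann. of Math. (2) \textbf{135} (1992), 131--164.

\bibitem{Yeo2023}
K. Yeon, \emph{The Hasse principle for homogeneous polynomials with random coefficients over thin sets}, arXiv:2305.08035.

\end{thebibliography}

\end{document}
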